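# A short proof of Beauville's criterion for the Brauer class of an Enriques surface

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The Brauer group of a complex Enriques surface $S$ has a single nonzero element $b_S$. Let $\pi:X\to S$ be the K3 cover of $S$, and $\sigma$ the covering involution. Does $b_S$ survive on $X$? Beauville gave the following answer ([B], Corollaries 5.7 and 6.5).

**Theorem.** (i) *The class $\pi^*b_S\in\operatorname{Br}(X)$ vanishes if and only if $X$ carries a line bundle $L$ with $\sigma^*L\cong L^{-1}$ and $c_1(L)^2\equiv 2\pmod 4$.*

(ii) *In the moduli space of Enriques surfaces, the locus where $\pi^*b_S=0$ is a countably infinite union of non-empty algebraic hypersurfaces.*

This note gives a simpler proof. The proof of (i) in [B] has three main steps:

- a differential of the Hochschild–Serre spectral sequence for $\mathbb G_m$ is identified with the norm map;
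- a second spectral sequence is used to study $\pi^*$ and $\pi_*$ on $H^2$;
- the image of $\pi^*$ modulo 2 is determined with the Pontryagin square, by an argument of Lannes.

We need none of these. A mod 2 class representing $b_S$ has no integral lift, but it does lift to the integers *twisted by the covering*. The pull-back of such a lift is visibly anti-invariant, with square $\equiv 2\pmod 4$ (§3). The criterion then follows from the identity $2=(1+\sigma^*)+(1-\sigma^*)$ (§4). Part (ii) is deduced in §5.

The use of Wu's formula, the computation in Lemma 2.2 and the plan of §5 come from [B]. Cup products with twisted coefficients are a classical tool for 4-manifolds (see [F], §2), and a lattice closely related to our argument appears in Allcock's paper [A] (Remark 4.3). Among later works, [S-V] quotes Beauville's description of $\pi^*b_S$, and [FRTV] extends the theorem to quotients of Hilbert schemes along the steps of [B]. Surfaces of Lieberman type are treated in [H-N] by a monodromy argument. The general result of [B], §4, on cyclic coverings over an arbitrary algebraically closed field is neither used nor reproved here.

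## 2. Enriques surfaces and their Brauer groups

**(2.1)** We use the following standard facts ([BHPV], ch. VIII). The map $c_1:\operatorname{Pic}(S)\to H^2(S,\mathbb Z)$ is bijective. The torsion subgroup of $H^2(S,\mathbb Z)$ has order 2 and is generated by $K_S$. By Riemann–Roch, every divisor on $S$ has even square.

We have $H^3(X,\mathbb Z)=0$, and $c_1$ identifies $\operatorname{Pic}(X)$ with a subgroup of $\Lambda:=H^2(X,\mathbb Z)$. Let $H$ be the hyperbolic plane, with basis $e,f$ such that $e^2=f^2=0$ and $e\cdot f=1$. Let $E$ be the even lattice $E_8(-1)\oplus H$. There is an isometry ([BHPV], VIII.19)

$$\Lambda\cong E\oplus E\oplus H\qquad\text{with}\qquad \sigma^*(a,a',h)=(a',a,-h).\tag{2.a}$$

Call a class $\lambda\in\Lambda$ *odd* if $\sigma^*\lambda=-\lambda$ and $\lambda^2\equiv2\pmod 4$. Part (i) of the Theorem says that $\pi^*b_S=0$ exactly when $\operatorname{Pic}(X)$ contains an odd class.

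**Lemma 2.2.** *The odd classes form a single coset of $(1-\sigma^*)\Lambda$.*

*Proof.* An anti-invariant class has the form $(a,-a,re+sf)$, and its square is $2a^2+2rs\equiv 2rs\pmod 4$. So it is odd if and only if $r$ and $s$ are both odd. The subgroup $(1-\sigma^*)\Lambda$ consists of the classes $(a,-a,2h)$. Hence the odd classes form the coset of $(0,0,e+f)$. ∎

**(2.3)** Let $Y$ be $S$ or $X$, and let $\operatorname{Br}(Y)=H^2_{\text{ét}}(Y,\mathbb G_m)$. We denote reduction modulo 2 by a bar. The Kummer sequence and the comparison of étale with singular cohomology ([M], ch. III) give an exact sequence, compatible with $\pi^*$:

$$\operatorname{Pic}(Y)\xrightarrow{\ \bar c_1\ }H^2(Y,\mathbb Z/2)\xrightarrow{\ p\ }\operatorname{Br}(Y).\tag{2.b}$$

Recall that $\operatorname{Br}(S)=\{0,b_S\}$ ([CDL], Theorem 1.2.17).

## 3. Twisted coefficients

**(3.1)** Define a local system $\widetilde{\mathbb Z}$ on $S$, for the classical topology, by the exact sequence

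$$0\to\mathbb Z\to\pi_*\mathbb Z\to\widetilde{\mathbb Z}\to0.\tag{3.a}$$

Each of the two local sheets of $\pi$ gives a local generator of $\widetilde{\mathbb Z}$, and these two generators are opposite. We therefore have mutually compatible identifications

$$\widetilde{\mathbb Z}/2=\mathbb Z/2,\qquad \widetilde{\mathbb Z}\otimes\widetilde{\mathbb Z}=\mathbb Z,\qquad \pi^{-1}\widetilde{\mathbb Z}=\mathbb Z .$$

The second sends $g\otimes g$ to $1$ for either generator $g$. The third uses, at $x\in X$, the generator given by the sheet through $x$, so $\sigma$ changes its sign.

A class $m\in H^2(S,\widetilde{\mathbb Z})$ thus has a reduction $\bar m\in H^2(S,\mathbb Z/2)$, a square $m^2\in H^4(S,\mathbb Z)=\mathbb Z$, and an *anti-invariant* pull-back $\pi^*m\in\Lambda$. Since the cup product is natural and $\pi$ has degree 2, we have

$$\overline{\pi^*m}=\pi^*\bar m,\qquad \overline{m^2}=\bar m^{\,2},\qquad (\pi^*m)^2=2m^2.\tag{3.b}$$

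**Proposition 3.2.** *There is an odd class $\lambda_0\in\Lambda$ with $p(\bar\lambda_0)=\pi^*b_S$.*

*Proof.* The class $K_S$ is not divisible by 2: a half of it would be a torsion class of order 4. So $w_2(S)=\bar K_S$ is nonzero, and by Poincaré duality some $\beta\in H^2(S,\mathbb Z/2)$ satisfies $w_2(S)\cdot\beta=1$. Wu's formula $\beta^2=w_2(S)\cdot\beta$ ([M-S], §11) gives $\beta^2=1$. Divisors have even square, so $\beta$ does not come from $\operatorname{Pic}(S)$. Hence $p(\beta)=b_S$ by (2.b).

From (3.a) we get an exact sequence

$$H^3(X,\mathbb Z)\to H^3(S,\widetilde{\mathbb Z})\to H^4(S,\mathbb Z)\xrightarrow{\ \pi^*\ }H^4(X,\mathbb Z).$$

The first group is zero and the last map is injective, so $H^3(S,\widetilde{\mathbb Z})=0$. The cohomology sequence of $0\to\widetilde{\mathbb Z}\xrightarrow{2}\widetilde{\mathbb Z}\to\mathbb Z/2\to0$ now shows that $\beta=\bar m$ for some $m\in H^2(S,\widetilde{\mathbb Z})$.

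Take $\lambda_0=\pi^*m$, which is anti-invariant. By (3.b) the integer $m^2$ is odd, so $\lambda_0^2=2m^2\equiv2\pmod 4$. Finally $p(\bar\lambda_0)=p(\pi^*\beta)=\pi^*b_S$. ∎

## 4. The criterion

**(4.1)** *Proof of part* (i). By (2.b), the kernel of the homomorphism $\Lambda\to\operatorname{Br}(X)$, $x\mapsto p(\bar x)$, is $\operatorname{Pic}(X)+2\Lambda$. For every $x\in\Lambda$ we have

$$2x-(1-\sigma^*)x=(1+\sigma^*)x=\pi^*\pi_*x,$$

and this class lies in $\operatorname{Pic}(X)$ because $H^2(S,\mathbb Z)=\operatorname{Pic}(S)$. So the kernel is also equal to $\operatorname{Pic}(X)+(1-\sigma^*)\Lambda$.

By Proposition 3.2, it follows that $\pi^*b_S=0$ if and only if the coset $\lambda_0+(1-\sigma^*)\Lambda$ meets $\operatorname{Pic}(X)$. By Lemma 2.2, this coset is the set of all odd classes. ∎

The next two remarks are not used in the sequel.

*Remark 4.2.* The proof shows that $\pi^*b_S=p(\bar\lambda)$ for every odd class $\lambda$. Let $T_X=\operatorname{Pic}(X)^\perp$. Under the usual isomorphism $\operatorname{Br}(X)[2]\cong\operatorname{Hom}(T_X,\mathbb Z/2)$, the class $\pi^*b_S$ is therefore the linear form $\tau\mapsto\tau\cdot(0,0,e+f) \bmod 2$. This recovers the description given by Propositions 3.4 and 5.3 of [B], in the form stated in [S-V], §2.

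*Remark 4.3.* The odd classes generate the group of vectors $(a,-a,re+sf)$ with $r\equiv s\pmod 2$. With its form divided by 2, this group is $E\oplus\langle1\rangle\oplus\langle-1\rangle$. This is the odd unimodular lattice which Allcock [A] constructs arithmetically in order to simplify the period theory of Enriques surfaces.

## 5. The vanishing locus in the moduli space

**(5.1)** Let $N$ be the anti-invariant sublattice of $E\oplus E\oplus H$; it has signature $(2,10)$. Put $\Gamma=O(N)$ and

$$D=\{[\omega]\in\mathbb P(N_{\mathbb C})\ :\ \omega^2=0,\ \omega\cdot\bar\omega>0\},$$

where the bar now denotes complex conjugation. For $\lambda\in N$ with $\lambda^2<0$, put $D_\lambda=D\cap\lambda^\perp$. We use two classical results.

(a) The quotient $D/\Gamma$ is a quasi-projective variety of dimension 10, and the image of each $D_\lambda$ is a closed algebraic hypersurface in it (a Heegner divisor). Indeed, $D/\Gamma$ has a projective compactification with boundary of dimension at most 1 [B-B]. The $\Gamma$-translates of $D_\lambda$ form a locally finite family, so the image of $D_\lambda$ is closed analytic of pure dimension 9. It is then algebraic by the theorems of Remmert–Stein and Chow.

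(b) Let $\Omega\subset D$ be the complement of the $D_\delta$ with $\delta^2=-2$. Through an isometry (2.a), the line $H^{2,0}(X)$ defines a point $[\omega]\in\Omega$, the period of $S$. The period induces a bijection from the set of isomorphism classes of Enriques surfaces onto the Zariski open subset $\mathcal M=\Omega/\Gamma$ of $D/\Gamma$ (Horikawa; see [N], Theorem 1.14, and [BHPV], ch. VIII).

Let $R\subset N$ be the set of primitive odd classes of square $\le-6$. For $\lambda\in R$, let $\mathcal H_\lambda$ be the image of $D_\lambda\cap\Omega$ in $\mathcal M$.

**Lemma 5.2.** *For each $\lambda\in R$ there is a point $[\omega]\in\Omega$ with $N\cap\omega^\perp=\mathbb Z\lambda$.*

*Proof.* The space $V=\lambda^\perp\subset N_{\mathbb R}$ has signature $(2,9)$. Since $\lambda$ is primitive, each $\mu\in N\smallsetminus\mathbb Z\lambda$ is orthogonal only to a hyperplane of $V$. Choose $u\in V$ with $u^2>0$ outside these countably many hyperplanes. Then choose $v\in V\cap u^\perp$ with $v^2=u^2$, and put $\omega=u+iv$. We have $[\omega]\in D$ and $N\cap\omega^\perp=\mathbb Z\lambda$. This group contains no vector of square $-2$, so $[\omega]\in\Omega$. ∎

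**(5.3)** *Proof of part* (ii). Let $Z\subset\mathcal M$ be the locus where $\pi^*b_S=0$. By part (i) and the Lefschetz theorem on $(1,1)$-classes, $S$ lies in $Z$ if and only if its period $[\omega]$ is orthogonal to an odd class $\lambda$.

Since $N$ is even, an integer dividing such a $\lambda$ is odd, so we may take $\lambda$ primitive. We have $\lambda^2<0$, because $\lambda$ is orthogonal to the positive plane spanned by $\operatorname{Re}\omega$ and $\operatorname{Im}\omega$. We also have $\lambda^2\ne-2$, because $[\omega]\in\Omega$. Thus $\lambda\in R$, and

$$Z=\bigcup_{\lambda\in R}\mathcal H_\lambda .$$

By (a) and Lemma 5.2, each $\mathcal H_\lambda$ is a non-empty algebraic hypersurface of $\mathcal M$.

It remains to see that the union is infinite. The point of $\mathcal H_\lambda$ provided by Lemma 5.2 lies on $\mathcal H_\mu$, for $\mu\in R$, only if $\mu\in\pm\Gamma\lambda$, and this forces $\mu^2=\lambda^2$. For every odd $k\ge3$, the set $R$ contains the class $(0,0,e-kf)$, of square $-2k$. So no finite subfamily of the $\mathcal H_\mu$ covers $Z$, and infinitely many distinct irreducible hypersurfaces occur among their components. ∎

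## References

[A] D. Allcock: *The period lattice for Enriques surfaces*. Math. Ann. **317** (2000), 483–488.

[B] A. Beauville: *On the Brauer group of Enriques surfaces*. Math. Res. Lett. **16** (2009), 927–934; arXiv:0902.3721.

[B-B] W. Baily, A. Borel: *Compactification of arithmetic quotients of bounded symmetric domains*. Ann. of Math. **84** (1966), 442–528.

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven: *Compact complex surfaces*, 2nd edition. Springer (2004).

[CDL] F. Cossec, I. Dolgachev, C. Liedtke: *Enriques surfaces I*. Springer (2025).

[F] K. Frøyshov: *4-manifolds and intersection forms with local coefficients*. arXiv:1004.0077.

[FRTV] A. Frassineti, F. Rizzo, F. Tufo, M. Verni: *On Brauer groups of known Enriques manifolds*. arXiv:2605.05450.

[H-N] J. Huryn, W. Newman: *On the torsion in the Chow motive of an Enriques surface*. arXiv:2609.04360.

[M] J. Milne: *Étale cohomology*. Princeton University Press (1980).

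[M-S] J. Milnor, J. Stasheff: *Characteristic classes*. Princeton University Press (1974).

[N] Y. Namikawa: *Periods of Enriques surfaces*. Math. Ann. **270** (1985), 201–222.

[S-V] A. Skorobogatov, D. Valloni: *Enriques involutions and Brauer classes*. arXiv:2202.08030.
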